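\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\title{Finite time blow-up for the high order EPDiff equation with smooth bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider the EPDiff (multi-dimensional Camassa-Holm) equation in $\RR^d$ with inertia operator $(1-\Delta)^s$. When $s>d/2+1$, the conserved energy controls the Lipschitz norm and all smooth solutions of finite energy are global. We prove that global regularity fails if the data are not required to decay. For every $d\geq3$ and every $s\geq5$, there is an initial velocity, bounded together with all its derivatives, for which the maximal speed tends to infinity in finite time. The proof collects the energy of larger and larger regions along a self-similar tree of collisions, and uses symmetric implosions to keep the colliding objects concentrated.

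\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation*}
(EPDiff)_s:\ \left\{
\begin{aligned}
&\partial_t m+u\cdot\nabla m+(\nabla u)^Tm+(\dv u)\,m=0,\\
&m=(1-\Delta)^s u,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation*}
where the velocity $u$ and the momentum $m$ are vector fields on $\RR^d$, and $(\nabla u)_{ij}=\partial_ju_i$. It is the geodesic equation of the right-invariant $H^s$ metric on the group of diffeomorphisms. For $d=s=1$ it is the Camassa-Holm equation \cite{CH}, and for large $s$ it is the basic equation of diffeomorphic shape matching (see \cite{HM}). The energy $\int m\cdot u\,dx=\|u\|_{H^s}^2$ is conserved.

For data which decay at infinity, the answer to the regularity problem depends on the position of $s$ with respect to $d/2+1$. Below this index, singularities were found by Constantin and Escher \cite{CE} for the Camassa-Holm equation and by Li, Yu and Zhai \cite{LYZ} for $s=1$ in higher dimensions. Bauer, Preston and Valletta \cite{BPV1,BPV2} treated higher orders. Above the index, the energy controls $\|\nabla u\|_\infty$, and every $u_0\in H^\infty(\RR^d)$ generates a unique global solution in $H^\infty(\RR^d)$. This was proved for real $s>d/2+1$ by Bauer, Escher and Kolev \cite{BEK}. See also Mumford and Michor \cite{MM1} and Bruveris and Vialard \cite{BV}.

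These results leave open the case of data which do not decay. The natural class is then the space $C_b^\infty$ of fields which are bounded together with all their derivatives. It is the Lie algebra of the group $\mathrm{Diff}_{\mathcal B}(\RR^d)$ of Michor and Mumford \cite{MM2}. For several equations in low dimension, global regularity is known to survive the loss of decay. Examples are the planar Euler and Navier-Stokes equations \cite{Ser,GMS}, the defocusing cubic Schr\"odinger equation on the line \cite{Kl} and the KdV equation \cite{KdV}.

A simple count shows what changes in dimension three. A ball of radius $R$ contains an energy of order $R^d$. If this energy were concentrated in a unit ball, it would produce a speed $R^{d/2}$. A region of size $R$ would then be crossed in a time $R^{1-d/2}$, which is summable over dyadic $R$ exactly when $d\geq3$. The same difficulty is classical for infinite systems of particles (see Lanford \cite{La} and Fritz and Dobrushin \cite{FD}). It also appears for the three-dimensional Navier-Stokes equations, where the global local energy solutions of Lemari\'e-Rieusset \cite{PGLR} require some decay. The count alone decides nothing, since Caglioti, Marchioro and Pulvirenti \cite{CMP} obtained a global dynamics in dimension three for particles with a bounded interaction. We show that for $(EPDiff)_s$ the concentration does take place, however large $s$ may be.

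The construction builds on the following ideas. The first is the well-known fact that, in a suitable collision of two billiard balls with orthogonal velocities, one ball stops and the other takes all the energy. Two-particle dynamics for EPDiff was studied in \cite{McM,MM1}. The second is the observation of Mumford and Michor \cite{MM1}, developed by Cotter, Eldering, Holm, Jacobs and Meier \cite{CEHJM}, that point momenta may merge into a particle which carries a derivative of a Dirac mass. We use such particles, with an isotropic and contracting velocity gradient, and call them sinks. A smooth bump of momentum which is close to a sink contracts exponentially fast. This is what allows us to start from smooth data.

Section 2 contains the uniformly local norms and a stability estimate. In Section 3 we derive the equations of motion of sinks, and in Section 4 we solve them in three situations. Section 5 describes the tree on which the collisions occur. The blow-up is proved in Section 6.

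We write $C$ and $c$ for positive constants which may change from one occurrence to the next. They depend only on $s$ unless we say otherwise. The closed ball of center $x$ and radius $R$ is $B(x,R)$, and $B_R=B(0,R)$. Tensors are measured in the Euclidean norm.

We prove the following result.

\begin{theo}\label{main}
Let $d\geq3$ and $s\geq5$. There exist $u_0\in C_b^\infty(\RR^d)$ and $0<T<\infty$ such that:

$\bullet$ $(EPDiff)_s$ has a unique solution $u\in C^1([0,T),C_b^\infty(\RR^d))$, and
$$\lim_{t\uparrow T}\|u(t)\|_{L^\infty}=\infty .$$

$\bullet$ The flow $X$ of $u$ satisfies $\ \sup_{t<T}\sup_y|X(t,y)-y|=\infty$.
\end{theo}

\begin{remark}
If $u$ is a solution and $v>0$, so is $vu(vt,x)$. Hence every neighborhood of $0$ in $C_b^\infty$ contains data which blow up. In dimension three, our initial momentum is a sum of rotated and translated copies of a single test function, with disjoint supports.
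\end{remark}

\begin{remark}
The solution that we construct stays bounded on each compact set. What is lost at time $T$ is boundedness on $\RR^d$, so the geodesic leaves $\mathrm{Diff}_{\mathcal B}(\RR^d)$. The condition $s\geq5$ comes from Lemma \ref{stab}, and we do not treat the range $d/2+1<s<5$.
\end{remark}

\section{The uniformly local norms and a stability estimate}

Until the last lines of the paper we take $d=3$ and $s\geq5$. After multiplying $m$ by a constant, we have $u=K*m$, where $K$ is the Bessel kernel normalized by $K(0)=1$. It is a multiple of $|x|^{s-3/2}\mathsf K_{s-3/2}(|x|)$, with $\mathsf K$ the modified Bessel function. Thus $K$ is radial, $\widehat K>0$, and $K<1$ away from the origin. Moreover $K\in W^{7,\infty}$, and
\begin{equation}\label{K}
|\nabla^jK(x)|\leq C_je^{-|x|/2}\quad\text{if } j\leq7\text{ or }|x|\geq1,\qquad \nabla^2K(0)=-\kappa I,\quad\kappa>0 .
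\end{equation}
The equation is invariant under rigid motions.

Except in Section \ref{end}, the initial momentum is always a finite sum of test functions with disjoint supports. The solution is then global and smooth by \cite{BEK}. It is given by
\begin{equation}\label{lag}
\langle m(t),\phi\rangle=\int p(t,y)\cdot\phi(X(t,y))\,dy,\qquad \dot X=u(X),\quad \dot p=-(\nabla u)^T(X)\,p,
\end{equation}
with $X(0,y)=y$ and $p(0,y)=m(0,y)$.

\begin{defi}
A piece of a solution is obtained by restricting the labels $y$ in \eqref{lag} to the supports of some of the initial test functions. The external field of a piece $m$ is $f=u-K*m$, where $u$ is the total velocity.
\end{defi}

Every piece satisfies
\begin{equation}\label{weak}
\frac d{dt}\langle m,\phi\rangle=\langle m,\partial_t\phi+[u,\phi]\rangle,\qquad [u,\phi]=u\cdot\nabla\phi-\phi\cdot\nabla u .
\end{equation}
We use the uniformly local norms
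$$\|m\|_{-j}=\sup\big\{\langle m,\phi\rangle:\ \phi\text{ is supported in a unit ball},\ \|\nabla^i\phi\|_\infty\leq1\text{ for }0\leq i\leq j\big\}.$$
A partition of unity and \eqref{K} give
\begin{equation}\label{conv}
\|K*m\|_{C^{7-j}}\leq C\|m\|_{-j},\qquad j=2,3 .
\end{equation}

\begin{lemm}\label{far}
Let $m'$ be a piece of a solution $m$. Assume that at time $t$ the supports of $m'$ and $m-m'$ are at distance at least $1$. If $x$ is at distance at least $R\geq2$ from $\supp m'(t)$, then
$$|\nabla^jK*m'(t,x)|\leq Ce^{-R/3}\|m(0)\|_{L^1},\qquad j\leq4 .$$
\end{lemm}

\noindent{\bf Proof.} Write $m'=\chi m$, where $\chi$ is supported in the $1$-neighborhood of $\supp m'$ and has derivatives bounded by absolute constants. By \eqref{K}, $\|\chi\nabla^jK(x-\cdot)\|_{H^s}\leq Ce^{-R/3}$. Conservation of energy gives $\|m(t)\|_{H^{-s}}=\|m(0)\|_{H^{-s}}\leq C\|m(0)\|_{L^1}$. \qed

\medskip
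For two pieces with the same labels, possibly of different solutions, we set
$$\delta(m,\bar m)=\sup_y|X-\bar X|+\int\big(|p-\bar p|+|\bar p|\,|X-\bar X|\big)\,dy .$$
This quantity bounds $\|m-\bar m\|_{-2}$, and it decreases when the set of labels is reduced.

\begin{lemm}\label{stab}
There is $C_0\geq1$ with the following property. Let $m,\bar m$ be pieces with the same labels and with external fields $f,\bar f$. Assume that $\bar m$ is supported in a ball $B(z,R)$ on $[t_0,t_1]$ and that, for some $\Gamma\geq1$,
$$t_1-t_0\leq e^\Gamma,\qquad\|\bar m(t_0)\|_{L^1}\leq e^\Gamma,\qquad\int_{t_0}^{t_1}\|\bar m\|_{-2}\,dt\leq\Gamma .$$
Let $\eta\leq e^{-2C_0\Gamma}$. If $\delta(m,\bar m)\leq\eta$ at time $t_0$, and if $f,\bar f$ are bounded by $\eta$ in $C^4(B(z,R+2))$, then $\delta(m,\bar m)\leq e^{C_0\Gamma}\eta$ on $[t_0,t_1]$.
\end{lemm}

\noindent{\bf Proof.} Put $Y=\|m-\bar m\|_{-3}$, so that $Y(t_0)\leq\eta$. We work on an interval where $\delta<1$ and $Y\leq e^{-\Gamma}$. We may cut off $f$ and $\bar f$ outside $B(z,R+1)$ without changing the motion of the two pieces. Then \eqref{conv} gives
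$$\|u-\bar u\|_{C^4}\leq C(Y+\eta),\qquad U(t):=\int_{t_0}^t\big(\|u\|_{C^4}+\|\bar u\|_{C^4}\big)\,dt'\leq C\Gamma .$$
Take $\phi(t)$ as in the definition of $\|\cdot\|_{-3}$, and solve $\partial_t\phi+[u,\phi]=0$ backwards. The field $\phi(t')$ is the pull-back of $\phi(t)$ by the flow. Hence its $C^3$ norm and the diameter of its support are at most $Ce^{C(U(t)-U(t'))}$. By \eqref{weak}, the derivative of $\langle m-\bar m,\phi\rangle$ is $\langle\bar m,[u-\bar u,\phi]\rangle$. Using a partition of unity, we obtain
$$Y(t)\leq Ce^{CU(t)}\eta+C\int_{t_0}^te^{C(U(t)-U(t'))}\|\bar m\|_{-2}\,(Y+\eta)\,dt' .$$
Gronwall's lemma, applied to $e^{-CU}Y$, gives $Y\leq e^{C\Gamma}\eta$. Therefore $\int\|u-\bar u\|_{C^1}dt\leq e^{C\Gamma}\eta$. The differential equations in \eqref{lag} now give successively $\int|\bar p|\,dy\leq e^{C\Gamma}$, $\sup|X-\bar X|\leq e^{C\Gamma}\eta$ and $\int|p-\bar p|\,dy\leq e^{C\Gamma}\eta$. For $C_0$ large this improves the two bounds assumed at the start, and we conclude by continuity. \qed

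\section{The equations of motion of sinks}

\begin{defi}
Let $0<\eta\leq1/2$. A piece $m$ is, at a given time, an $\eta$-sink with position $x$, momentum $P$ and strength $\sigma>0$ if it is supported in $B(x,\eta)$ and if, for all smooth $\phi$,
\begin{equation}\label{sink}
\big|\langle m,\phi\rangle-P\cdot\phi(x)+\sigma\dv\phi(x)\big|\leq\eta\big(|\nabla\phi(x)|+\|\nabla^2\phi\|_\infty\big).
\end{equation}
\end{defi}

In that case $P=\int m$, $\ \|m\|_{-2}\leq|P|+C\sigma+2\eta$, and
\begin{equation}\label{field}
K*m=K(\cdot-x)P+\sigma\nabla K(\cdot-x)+O(\eta)\quad\text{in }C^3 .
\end{equation}
If $\bar m$ is an $\eta$-sink and $\delta=\delta(m,\bar m)$ is small, then $m$ is an $(\eta+C\delta)$-sink with the same position and strength, and the momenta differ by at most $\delta$. To see this, test $m-\bar m$ against $\phi-\phi(x)$.

Given a piece and a trajectory $x(t)$ of the flow, we put
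$$P(t)=\int m\,dz,\qquad S_{ij}(t)=\int m_i(z)\,(z-x(t))_j\,dz .$$

\begin{lemm}\label{pers}
For every $\Lambda\geq1$ there are $\eta_\Lambda,C_\Lambda>0$ such that the following holds. Let $m(0)$ be an $\eta$-sink with position $x(0)$ and strength $\sigma\in[1/\Lambda,\Lambda]$, where $\eta\leq\eta_\Lambda$. Assume that on $[0,t_1]$
$$|P|\leq\Lambda,\qquad\|f\|_{C^3(B(x(t),1))}\leq\Lambda,\qquad\int_0^{t_1}|\nabla f(t,x(t))|\,dt\leq\Lambda .$$

$\bullet$ Then $m(t)$ is a $C_\Lambda\eta$-sink with parameters $(x(t),P(t),\sigma)$ and, up to errors bounded by $C_\Lambda\eta$,
\begin{equation}\label{ode}
\dot x=P+f(x),\qquad\dot P=-(\nabla f)^T(x)P+\sigma\nabla\dv f(x).
\end{equation}

$\bullet$ If $S(t)=-\sigma_1I$ at some time $t$, then $|\sigma_1-\sigma|\leq C_\Lambda\eta$, and $m(t)$ is a $C_\Lambda\eta e^{-\kappa\sigma t/2}$-sink of strength $\sigma_1$.
\end{lemm}

\noindent{\bf Proof.} Constants may depend on $\Lambda$ in this proof. Define $\rho(t)$ by
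$$\rho(0)=2\eta,\qquad\dot\rho=(-\kappa\sigma+e)\rho,\qquad e=\sup_{B(x,\rho)}|\nabla u+\kappa\sigma I| .$$
The flow maps the ball $\mathcal B(t')=B(x(t'),\rho(t'))$ into $\mathcal B(t)$ for $t'\leq t$, so these balls contain the support of $m$. Let $\zeta(t)$ be the supremum of $\langle m(t),\phi\rangle$ over all $\phi$ such that $\phi$ and $\nabla\phi$ vanish at $x(t)$ and $|\nabla^2\phi|\leq1$ on $\mathcal B(t)$. Put $N=S+\sigma I$. By \eqref{sink} we have $|N(0)|\leq\eta$. Cutting off $\phi$ outside $B(x,\eta)$, we also get $\zeta(0)\leq C\eta$.

We work on an interval where $|N|+\rho+\zeta$ is smaller than a small constant. By Taylor's formula,
$$K*m=K(\cdot-x)P-S\nabla K(\cdot-x)+O(\zeta)\quad\text{in }C^3 .$$
Hence $u$ is bounded in $C^3(B(x,1))$, and
$$\mathcal A:=\nabla u(x)=\kappa S+\nabla f(x)+O(\zeta),\qquad e\leq C\big(|N|+\rho+\zeta+|\nabla f(x)|\big).$$

Let $\partial_t\phi+[u,\phi]=0$, with $\phi$ and $\nabla\phi$ vanishing at $x(t)$. They then vanish at $x(t')$ for all $t'$. Differentiating twice, we find that in the balls $\mathcal B$
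$$(\partial_t+u\cdot\nabla)\nabla^2\phi=\kappa\sigma\nabla^2\phi+O\big(e|\nabla^2\phi|+|\nabla\phi|+|\phi|\big).$$
Since $|\nabla\phi|+|\phi|\leq2\rho\sup_{\mathcal B}|\nabla^2\phi|$, integration along the flow gives
$$\sup_{\mathcal B(0)}|\nabla^2\phi(0)|\leq\exp\Big(-\kappa\sigma t+C\int_0^t(e+\rho)\Big)\sup_{\mathcal B(t)}|\nabla^2\phi(t)| .$$
As $\langle m,\phi\rangle$ is constant, this inequality and the equation for $\rho$ imply
\begin{equation}\label{dec}
\rho(t)+\zeta(t)\leq C\eta e^{-\kappa\sigma t/2}.
\end{equation}

Next we take $\phi=(z-x(t))_je_i$ in \eqref{weak}. This gives $\dot S=S\mathcal A^T-\mathcal A^TS+O(\zeta)$, that is,
$$\dot N=\kappa(NN^T-N^TN)+O\big(|\nabla f(x)|\,|N|+\zeta\big).$$
The first term on the right is orthogonal to $N$. By \eqref{dec} and Gronwall's lemma, $|N|\leq C\eta$. For $\eta_\Lambda$ small, these bounds therefore hold on all of $[0,t_1]$. They give both statements about sinks.

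Finally, $\dot x=u(x)$ and $\dot P_k=-\langle m,\partial_ku\rangle=-\langle m,\partial_kf\rangle$, because $\partial_kK$ is odd. Taylor's formula gives \eqref{ode}. \qed

\medskip
Combining \eqref{field} and \eqref{ode} and dropping the errors, we obtain a closed system for the positions $x_i$ and momenta $P_i$ of several sinks. It is the Hamiltonian system associated with
\begin{equation}\label{H}
H=\frac12\sum_i|P_i|^2+\sum_{i<j}\Big[P_i\cdot P_j\,K+(\sigma_jP_i-\sigma_iP_j)\cdot\nabla K-\sigma_i\sigma_j\Delta K\Big](x_i-x_j),
\end{equation}
and we call it the ideal system. From now on $D$ is a large parameter. A quantity is called negligible if it is $O(D^Ce^{-\sqrt D})$ as $D\to\infty$, all other parameters being fixed.

\begin{lemm}\label{shad}
Fix $\Lambda$. Consider at most $\Lambda$ curves $(\bar x_i,\bar P_i)$, on a time interval of length at most $\Lambda D$, which solve the ideal system up to a negligible error. Assume that $\sigma_i\in[1/\Lambda,\Lambda]$, that $|\bar P_i|\leq\Lambda$, and that for at most $\Lambda$ times $t_l$
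$$\gamma(t):=\sum_{i\neq j}e^{-|\bar x_i-\bar x_j|/2}\leq\Lambda D^{-2}+\Lambda\sum_le^{-|t-t_l|/\Lambda}.$$
Let $m_i$ be disjoint pieces of a solution. Assume that initially they are $\eta$-sinks of strengths $\sigma_i$, with $\eta$, $x_i-\bar x_i$ and $P_i-\bar P_i$ negligible. Assume also that the velocity created by the rest of the solution is negligible in $C^3(B(x_i(t),1))$. Then, for $D$ large, $\eta$, $x_i-\bar x_i$ and $P_i-\bar P_i$ remain negligible. Moreover each $m_i$ satisfies the hypotheses of Lemma \ref{pers} with a constant independent of $D$.
\end{lemm}

\noindent{\bf Proof.} Put $z_1=\max|x_i-\bar x_i|$ and $z_2=\max|P_i-\bar P_i|$. As long as $z_1+z_2\leq1$ and all the pieces are $D^{-2}$-sinks, \eqref{field} shows that their external fields are $O(\gamma+D^{-2})$ in $C^3$ near $x_i$. Lemma \ref{pers} applies, so $\eta$ stays negligible, and
$$\dot z_1\leq z_2+C\gamma(z_1+z_2)+\epsilon,\qquad\dot z_2\leq C\gamma(z_1+z_2)+\epsilon,$$
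where $\epsilon$ is negligible and $C=C(\Lambda)$. On the intervals $|t-t_l|\leq2\Lambda\log D$, Gronwall's lemma costs a power of $D$. On each remaining interval we have $\gamma\leq CD^{-2}$, and Gronwall's lemma for $z_1+Dz_2$ costs a constant. The number of intervals is bounded, so $z_1+z_2$ is negligible. We conclude by continuity. \qed

\section{Collisions and implosions}

The ideal system is invariant under rigid motions and under the scaling $(t,P_i,\sigma_i)\mapsto(t/v,vP_i,v\sigma_i)$. By a collision we mean a two-body solution in which $|x_1-x_2|$ grows linearly as $t\to\pm\infty$. By \eqref{K}, each body then converges exponentially fast to an incoming and an outgoing uniform motion.

\begin{lemm}\label{coll}
There is $\bar\sigma>0$ such that the following collisions exist.

$\bullet$ (Exchange.) If $0<\sigma_1\leq\sigma_2\leq\bar\sigma|P|$, there is a collision with incoming momenta $(P,0)$ and outgoing momenta $(0,P)$.

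$\bullet$ (Addition.) If $P_1\perp P_2$, $|P_1|=|P_2|$, $P=P_1+P_2$ and $0<\sigma_1=\sigma_2\leq\bar\sigma|P|$, there is a collision with incoming momenta $(P_1,P_2)$ and outgoing momenta $(P,0)$.

\noindent All bounds on these solutions are uniform when $\sigma_1,\sigma_2,|P|$ stay in a compact subset of $(0,\infty)$.
\end{lemm}

\noindent{\bf Proof.} The total momentum $P$ is conserved, and by scaling we may take $|P|=1$. Put $q=x_1-x_2$, $w=1-K$ and $g=\log w$. Since $\nabla K=-w\nabla g$ and $-\Delta K=w(\Delta g+|\nabla g|^2)$, we have
$$H-\tfrac12|P|^2=-w\,(P_1-\sigma_1\nabla g)\cdot(P_2+\sigma_2\nabla g)+\sigma_1\sigma_2\,w\Delta g=w\big(|\xi|^2-W(q)\big),$$
where
$$\xi=\tfrac12(P_1-P_2)-\tfrac12(\sigma_1+\sigma_2)\nabla g,\qquad W=\tfrac14\big|P+(\sigma_2-\sigma_1)\nabla g\big|^2-\sigma_1\sigma_2\Delta g .$$
The variables $(q,\xi)$ are canonical. In both cases the incoming momenta have scalar product zero, so we work on the level $|\xi|^2=W$. There $\dot q=2w\xi$ and $\dot\xi=w\nabla W$. Up to a change of time, this is Newton's equation.

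Write $r=|q|$. Near zero, $g=2\log r+\mathrm{const}+O(r^2)$, and this expansion may be differentiated three times. In particular $\Delta g=2r^{-2}+O(1)$. Fix $r_0$ such that $g'$ and $\Delta g$ are positive with negative derivatives on $(0,r_0]$. Both functions are bounded on $[r_0,\infty)$.

For the exchange we use the invariant half-line $q=-rP$. If $\bar\sigma$ is small, then $W\geq1/8$ for $r\geq r_0$. For $r\leq r_0$,
$$4W=(1-h_+)(1-h_-),\qquad h_\pm=(\sigma_2-\sigma_1)g'\pm2\sqrt{\sigma_1\sigma_2\Delta g}.$$
We have $h_-<h_+$, $h_+'<0$, $h_+(r_0)<1$ and $h_+(0^+)=\infty$. So the largest zero of $W$ is simple. The orbit coming from infinity is reflected there, and $\xi$ goes from $P/2$ to $-P/2$.

For the addition, let $\sigma$ be the common strength. The potential $W=\frac14-\sigma^2\Delta g$ is central. Give the orbit the angular momentum $\sigma J$, with $0\leq J\leq1$, and put $V=\Delta g+J^2r^{-2}$. For $\bar\sigma$ small, $\frac14-\sigma^2V$ has a unique zero $r_1<r_0$, which is simple. The total angle swept by $q$ is
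$$\Theta(J)=2\int_{r_1}^\infty\frac{\sigma J\,r^{-2}\,dr}{\sqrt{1/4-\sigma^2V(r)}} .$$
It is continuous in $J$, and $\Theta(0)=0$. The region $r\geq r_0$ contributes $O(\sigma)$. In the region $r\leq r_0$ we take $\sigma\sqrt V$ as the new variable, and use $(\sqrt V)'=-\sqrt{2+J^2}\,r^{-2}(1+O(r^2))$. We find that $\Theta(J)\to\pi J/\sqrt{2+J^2}$ as $\sigma\to0$. Since $\pi/\sqrt3>\pi/2$, there is $J\in(0,1)$ with $\Theta(J)=\pi/2$ if $\bar\sigma$ is small. The incoming vector $\xi=(P_1-P_2)/2$ is orthogonal to $P$ and has length $1/2$. We choose the plane and the orientation of the orbit so that the outgoing vector is $P/2$.

All the orbits considered have a simple turning point. They form a compact family when the parameters stay in a compact set, which gives the uniformity. \qed

\medskip
Let $\mathcal V$ be the set of the twelve unit vectors obtained from $(\pm1,\pm1,0)/\sqrt2$ by permuting the coordinates. Put $\sigma_*=2/\sqrt\kappa$.

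\begin{lemm}\label{impl}
Let $\eta>0$. For all sufficiently small $\sigma\geq0$, the ideal system with twelve sinks of strength $\sigma$ has a solution
$$x_\nu=\alpha(t)\nu,\qquad P_\nu=-\beta(t)\nu,\qquad\nu\in\mathcal V,\quad t\leq t_*,$$
with the following properties. As $t\to-\infty$, $\alpha+t\to0$ and $\beta\to1$ exponentially fast. At time $t_*$ we have $\alpha\leq\eta$, and the distribution $\phi\mapsto\sum_\nu(P_\nu\cdot\phi-\sigma\dv\phi)(x_\nu)$ satisfies \eqref{sink} with parameters $(0,0,\sigma_*)$. The bounds on $t_*$, on $\beta$ and on the convergence do not depend on $\sigma$.
\end{lemm}

\noindent{\bf Proof.} The symmetries of the cube preserve this form of the solution. On it, $12\dot\alpha=-\partial_\beta H$ and
$$H=\tfrac12G(\alpha)\beta^2+\sigma G_1(\alpha)\beta+\sigma^2G_2(\alpha),\qquad G(\alpha)=\sum_{\nu,\nu'}K\big(\alpha(\nu-\nu')\big)\,\nu\cdot\nu' .$$
The functions $G-12$, $G_1$ and $G_2$ decay exponentially, and $G>0$ for $\alpha>0$ because $\widehat K>0$. From $\sum\nu=0$ and $\sum\nu\otimes\nu=4I$ we get $G=48\kappa\alpha^2+O(\alpha^4)$.

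Fix $\alpha_0>0$. On $\alpha\geq\alpha_0$, the level $H=6$ has a branch $\beta=\sqrt{12/G}+O_{\alpha_0}(\sigma)$, along which $\dot\alpha$ is negative and bounded away from zero. It gives a solution which comes from infinity and reaches $\alpha_0$ at a time $t_*$. At that time the distribution in the statement equals
$$-(4\alpha_0\beta+12\sigma)\dv\phi(0)+O\big((\alpha_0^2\beta+\alpha_0\sigma)\|\nabla^2\phi\|_\infty\big),$$
and $4\alpha_0\beta=\sigma_*+O(\alpha_0^2)+O_{\alpha_0}(\sigma)$. We take first $\alpha_0$ and then $\sigma$ small. \qed

\medskip
We apply this lemma with one fixed $\eta$. It is chosen so that, for $\Lambda=\max(\sigma_*,1/\sigma_*)$, we have $2\eta\leq\eta_\Lambda$ and $2C_\Lambda\eta\leq\sigma_*/2$. We then decrease $\bar\sigma$ so that Lemma \ref{impl} holds for $\sigma\leq\bar\sigma$, so that $\bar\sigma\leq\sigma_*/2$, and so that $\|m\|_{-2}\leq|P|+1/2$ for every $\frac18$-sink of strength at most $\bar\sigma$.

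\section{The tree}

An addition multiplies the speed by $\sqrt2$. To obtain summable flight times, we need a binary tree with right angles which does not meet itself, and whose edges grow towards the root by a factor smaller than $\sqrt2$. This is where the third dimension is used.

Let $0<\lambda<1$. Each vertex carries an orthonormal frame $(a,b,c)$. The root is the origin. It has depth $0$ and frame $(-e_1,e_2,e_3)$. A vertex $z$ of depth $k$ has the two children $z+\lambda^ka_\pm$, with frames
$$a_\pm=\frac{a\pm b}{\sqrt2},\qquad b_\pm=c,\qquad c_\pm=\frac{a\mp b}{\sqrt2}.$$
The edges are the segments which join a vertex to its children, together with the trunk $\{te_1:t\geq0\}$. Note that $a_+\perp a_-$ and $a_++a_-=\sqrt2\,a$.

\begin{lemm}\label{tree}
There are $\lambda\in(1/\sqrt2,3/4)$ and $c_0\in(0,1/2)$ such that, for every vertex $z$ of depth $k$, the child $z+\lambda^ka_\pm$ and all its descendants lie in the half-space $\{x:\pm(x-z)\cdot b\geq c_0\lambda^k\}$.
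\end{lemm}

\noindent{\bf Proof.} By similarity and reflection, it is enough to treat the root and the sign $+$. First take $\lambda=1/\sqrt2$. To a vertex $z$ of depth $k\geq1$ we attach
$$h=\sqrt2\,z\cdot e_2,\qquad\omega=\sqrt2\,\lambda^{k-1}\big(a\cdot e_2,\ |b\cdot e_2|,\ |c\cdot e_2|\big).$$
Up to their order, its children have
$$\omega'=\Big(\frac{\omega_1\pm\omega_2}2,\ \frac{\omega_3}{\sqrt2},\ \frac{|\omega_1\mp\omega_2|}2\Big),\qquad h'=h+\omega_1' .$$
On all its descendants, the value of $h$ differs from its own by at most $r_k=\sqrt2\lambda^k/(1-\lambda)$.

At depth $1$ we have $\omega=(1,0,1)$ and $h=1$. Both vertices of depth $2$ have $\omega=(1,\sqrt2,1)/2$ and $h=3/2$. Each row of the following table concerns the two children of the lower vertex of the preceding depth.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
k&\text{higher }h&\text{lower }h&\omega\text{ at the lower child}&r_k\\\hline
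3&\frac{7+\sqrt2}4>2.10&\frac{7-\sqrt2}4>1.39&\frac14(1-\sqrt2,\ \sqrt2,\ 1+\sqrt2)&<1.71\\
4&\frac{15-2\sqrt2}8>1.52&\frac{15-4\sqrt2}8>1.16&\frac18(1-2\sqrt2,\ 2+\sqrt2,\ 1)&<1.21\\
5&\frac{33-9\sqrt2}{16}>1.26&\frac{29-11\sqrt2}{16}>0.84&\frac1{16}(-1-3\sqrt2,\ \sqrt2,\ 3-\sqrt2)&<0.86\\
6&\frac{57-24\sqrt2}{32}>0.72&\frac{57-26\sqrt2}{32}>0.63&&<0.61
\end{array}
$$
All these values of $h$ are positive. In each row the higher child satisfies $h>r_k$, and in the last row both children do. Hence $h$ has a positive lower bound on the whole subtree. We have used finitely many strict inequalities between quantities which are continuous in $\lambda$, so the conclusion persists for $\lambda$ slightly larger than $1/\sqrt2$. \qed

\medskip
We fix these $\lambda$ and $c_0$, and we put $\theta=1/(\sqrt2\lambda)\in(0.9,1)$. Given $n$ and $L$, we keep the vertices of depth at most $n$ and dilate the tree so that its shortest edges have length $L$. From the leaves to the root, the edges then have lengths $L\lambda^{-j}$, $0\leq j<n$. With $R=L\lambda^{-n}$, the tree without its trunk lies in $B_{3R}$, at distance at least $c_0\lambda R$ from $Re_1$. Moreover,
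\begin{equation}\label{sep}
\text{two disjoint elements (vertices or edges) of the tree are at distance at least }c_0L .
\end{equation}
Indeed, if they lie in different branches issued from a vertex $z$, apply Lemma \ref{tree} at $z$. Otherwise one of them is a vertex $z$, or the edge leading from $z$ towards the trunk, and the other descends from a child of $z$. The first lies in the plane $(x-z)\cdot b=0$, and Lemma \ref{tree} applies again.

\section{The blow-up}

\subsection{Towards the induction step}

We shall choose large constants in the order $A$, $A_1$, $n$, $D_0$, and we set
$$M=\frac{2A_1}{1-\theta},\qquad\Sigma=\big[\tfrac13\,2^{-n/2}\sigma_*,\ 3\cdot2^{-n/2}\sigma_*\big].$$
We take $n$ so large that $\Sigma\subset(0,\bar\sigma]$. The constants implicit in $O(\cdot)$, $o(\cdot)$ and ``negligible'' may depend on $A,A_1,n$, and so may $c$. The constants $C$ and $C_i$ do not.

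\begin{defi}\label{gun}
A gun of size $D\geq D_0$ and firing time $\tau\geq0$ is a solution made of two pieces, the bullet $m^b$ and the residue $m^r$, such that:

$\bullet$ $\tau\leq e^{D/4}$ and $\|m^b(0)+m^r(0)\|_{L^1}\leq e^{D/4}$.

$\bullet$ On $[0,\tau+MD]$ the residue is supported in $B_D$, and $\int_0^{\tau+MD}\|m^r\|_{-2}\,dt\leq D$.

$\bullet$ On $[0,\tau]$ the bullet is supported in $B_{4D}$, and $\int_0^\tau\|m^b\|_{-2}\,dt\leq4D$.

$\bullet$ $m^b(\tau)$ is an $e^{-\sqrt D}$-sink with position $3De_1$, momentum $e_1$ and strength $\sigma\in\Sigma$.
\end{defi}

There is a gun of size $D_0$ with $\tau=0$ and $m^r=0$. Its initial momentum is
\begin{equation}\label{bump}
(\varphi\,e_1+\sigma\nabla\varphi)(\cdot-3D_0e_1),
\end{equation}
where $\sigma\in\Sigma$ and $\varphi$ is a radial mollifier of radius $e^{-2\sqrt{D_0}}$.

For a given gun, we put
$$L=A_1D,\qquad t_0=\tau-3D,\qquad t_1=\tau+AD,\qquad t_2=t_0+2L .$$
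By Lemmas \ref{far} and \ref{shad}, on $[\tau,\tau+MD]$ the bullet is a sink with position $(t-t_0)e_1$ and momentum $e_1$, up to negligible errors. A copy of the gun with center $z$ and direction $e$ is its image under a rigid motion which sends $0$ to $z$ and the vector $e_1$ to $e$.

\begin{lemm}\label{many}
The constants $A$ and $A_1$ can be chosen, independently of $n$, so that the following holds for $D_0$ large. Consider the solution whose initial momentum is the sum of those of at most $2^n+12$ copies of a gun, with centers at mutual distances at least $c_0L/2$.

$\bullet$ On $[0,t_1]$, each copy is within $\delta\leq e^{-AD}$ of its isolated evolution.

$\bullet$ On $[t_1,\tau+MD]$, as long as every bullet stays at distance at least $AD$ from every center, each residue is within $\delta\leq e^{-D}$ of its evolution in the isolated copy. Near the bullets, the velocity created by the residues is $O(e^{-D})$ in $C^4$.
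\end{lemm}

\noindent{\bf Proof.} Let $A\geq12$. On $[0,t_1]$, an isolated copy stays within $(A+4)D$ of its center and satisfies the hypotheses of Lemma \ref{stab} with $\Gamma=3AD$. As long as $\delta\leq1$ for all the copies, Lemma \ref{far} bounds their external fields by
$$O\big(e^{D/4-(c_0L/2-2(A+5)D)/3}\big).$$
This is at most $e^{-7C_0AD}$ if $A_1$ is large compared with $A$. The first statement follows from Lemma \ref{stab} and continuity.

In the isolated gun, $\int_0^{t_1}\|\nabla u\|_{L^\infty(B_D)}dt\leq CD$. Indeed, after time $\tau$ the contribution of the bullet is exponentially small. Hence $\|m^r(t_1)\|_{L^1}\leq e^{C_1D}$, where $C_1\geq1$ does not depend on $A$. We apply Lemma \ref{stab} to each residue from time $t_1$, with $\Gamma=C_1D$. As long as $\delta\leq1$, both external fields are $O(e^{D/4-(A-2)D/3})$ by Lemma \ref{far}. We can therefore take $\eta=e^{-AD/4}$, and the choice $A=\max(12,8C_0C_1)$ gives $\delta\leq e^{-D}$. The last assertion follows from Lemma \ref{far}. \qed

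\subsection{The induction step}

\begin{prop}\label{step}
For suitable $n$ and $D_0$, the following holds. Let $m$ be a gun of size $D$ and firing time $\tau$. There are a solution $m^*$ and a number $1\leq v\leq2^n$ such that:

$\bullet$ $m^*(0)$ is a sum of $2^n+12$ rigid copies of $m(0)$, with supports at mutual distances at least $D$.

$\bullet$ $\|m^*(t)\|_{-2}\leq\|m(t)\|_{-2}+e^{-D}$ for $0\leq t\leq\tau$.

$\bullet$ $v^{-1}m^*(t/v)$ is a gun, whose size $D'$ and firing time $\tau'$ satisfy
\begin{equation}\label{times}
2D\leq D'\leq\frac{vD}4,\qquad\tau+D\leq\frac{\tau'}v,\qquad\frac{\tau'+MD'}v\leq\tau+MD .
\end{equation}
\end{prop}

\subsubsection{Proof of Proposition \ref{step}}

Twelve copies will produce a sink at rest with strength of order one. The other $2^n$ copies will produce one fast bullet, which gives its momentum to this sink.

\medskip
\noindent{\bf Step 1. A sink at rest.} Let $\mathcal T$ be the group of twelve rotations generated by the cyclic permutations of the coordinates and the changes of sign of two coordinates. It acts simply transitively on $\mathcal V$. It fixes no nonzero vector, and only scalar matrices commute with it.

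Take a copy of the gun with center $L\nu$ and direction $-\nu$, for some $\nu\in\mathcal V$. Let $m^\sharp$ be the solution whose datum is the sum of the twelve images of this copy under $\mathcal T$. By uniqueness, $m^\sharp$ is exactly $\mathcal T$-invariant.

By Lemmas \ref{many} and \ref{shad}, from time $t_1$ the twelve bullets follow the solution of Lemma \ref{impl}, translated in time by $t_0+L$, with negligible errors. At time $t_0+L+t_*$, their union is therefore a $2\eta$-sink with parameters $(0,0,\sigma_*)$. We apply Lemma \ref{pers} to this union, while Lemma \ref{many} continues to control the residues. By symmetry, $x(t)=0$, $P(t)=0$ and $S(t)$ is scalar. Thus, at time $t_2$, the union of the bullets is
\begin{equation}\label{rest}
\text{an }e^{-cD}\text{-sink with parameters }(0,0,\sigma_1),\qquad\tfrac12\sigma_*\leq\sigma_1\leq\tfrac32\sigma_* .
\end{equation}
The error here is much smaller than the error $e^{-\sqrt D}$ of the incoming bullets, and this is what will close the induction. On $[0,t_2]$, the solution $m^\sharp$ is supported in $B_{2L}$, and $\int_0^{t_2}\|m^\sharp\|_{-2}\,dt\leq C_2L$. The same bound holds for the union of its bullets and for the union of its residues.

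\medskip
\noindent{\bf Step 2. An approximate solution of the ideal system.} Take the tree of Section 5, with $R=L\lambda^{-n}$. Let a point leave each leaf at time $t_0$. It runs through the edge of length $L\lambda^{-j}$ at speed $2^{j/2}$, which takes the time $L\theta^j$, and then along the trunk at speed $2^{n/2}$. At each vertex other than a leaf, two such motions meet with orthogonal velocities of equal length, and the outgoing velocity is their sum. For $n\geq4$, the root is reached after time $t_0+3L$. The point $Re_1$ is reached before time $t_0+L/(1-\theta)\leq\tau+MD/2$.

We now replace the meetings by the collisions of Lemma \ref{coll}, with closest approach at the scheduled times. We start with an exchange between a sink of strength $\sigma$ and momentum $2^{n/2}e_1$, and a sink of strength $\sigma_1$ whose incoming state is rest at $Re_1$. Then we go from the root to the leaves. At each vertex we use an addition of two sinks of strength $\sigma$. We translate it in space so that its fast outgoing motion is the incoming motion already prescribed at the following collision. All these motions are within $O(1)$ of the schedule. At each leaf we are left with a prescribed motion $z+(t-t_0)e$, where $|e|=1$ and $z$ is within $O(1)$ of the leaf.

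We join consecutive collisions by interpolating in the middle third of each flight. Each stopped sink remains within $O(1)$ of its vertex, or of $Re_1$. By \eqref{sep}, we obtain $2^n+1$ curves on $[t_1,\tau+MD]$ which solve the ideal system up to $O(e^{-cD})$. They satisfy the hypotheses of Lemma \ref{shad}, uniformly in $\sigma$ and $\sigma_1$.

\medskip
\noindent{\bf Step 3. The exact solution.} At each leaf, we place a copy of the gun with center $z$ and direction $e$. We add the datum of $m^\sharp$ translated by $Re_1$, and we call $m^*$ the resulting solution. The last twelve centers are at distance at least $L/\sqrt2$ from the trunk. Together with \eqref{sep}, this shows that all centers are at mutual distances at least $c_0L/2$, and that the curves of Step 2 stay at distance at least $(A+2)D$ from them. Lemma \ref{many} applies and gives the first two assertions of the proposition.

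The following three estimates are used together, in a continuity argument on the supports. First, Lemma \ref{many} controls all the residues.

Second, on $[0,t_2]$ we compare the piece formed by the last twelve copies with the translate of $m^\sharp$. The rest of $m^*$ is at distance at least $c_0R/2$, so it creates a field $O(e^{D/4-c_0R/6})$. For $n$ large, this is at most $e^{-2C_0C_2L}$, and Lemma \ref{stab} with $\Gamma=C_2L$ gives $\delta\leq e^{-D}$. By \eqref{rest}, at time $t_2$ these twelve bullets form an $O(e^{-cD})$-sink with position $Re_1$, strength $\sigma_1$ and negligible momentum. We call this piece $m^{*b}$, and we put $m^{*r}=m^*-m^{*b}$.

Third, we apply Lemma \ref{shad} on $[t_1,t_2]$ to the $2^n$ bullets of the tree, and on $[t_2,\tau+MD]$ to these bullets and $m^{*b}$. In both cases Lemma \ref{far} bounds the remaining field. Hence the sinks follow the curves of Step 2 with negligible errors. This keeps all the supports where we assumed them to be, and the estimates hold until time $\tau+MD$.

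Finally we apply Lemma \ref{pers} to $m^{*b}$ alone, from time $t_2$. It shows that $m^{*b}$ remains an $O(e^{-cD})$-sink of strength $\sigma_1$, with respect to its own position and momentum.

\medskip
\noindent{\bf Step 4. The new gun.} Put $D'=6R$, and let $t'$ be the time at which the schedule of Step 2 reaches $3D'e_1$. We have $2^{-n/2}D'=6A_1\theta^nD$. Since $\theta<1$, this is at most $D/5$ for $n$ large. Therefore
$$\tau+D\leq t'\leq\tau+\tfrac12MD+D .$$
Let $x$ and $P$ be the position and momentum of $m^{*b}(t')$, and put $v=|P|$ and $\tau'=vt'$. Then $v-2^{n/2}$ is negligible, and \eqref{times} follows.

We apply a rigid motion to $m^*$ so that $P=ve_1$ and $x=3D'e_1$. It moves the root by $O(1)$. Then $v^{-1}m^{*b}(t')$ has momentum $e_1$ and strength $\sigma_1/v\in\Sigma$. It is an $e^{-\sqrt{D'}}$-sink for $D_0$ large, because $D'/D$ is a constant. The support conditions of Definition \ref{gun} hold because the tree lies in $B_{3R}$. The bounds on $\tau'$ and on the initial $L^1$ norm hold because $D'\geq2D$.

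It remains to check the two integrals, which are invariant under the scaling. Recall that $\|\cdot\|_{-2}$ is a supremum over unit balls, so distant pieces do not add up. The old residues, the time before $t_1$, the implosion and the strengths of the sinks contribute at most $CMD$ to either integral. The time windows of length $O(\log D)$ around the collisions contribute $o(D)$. Outside these windows, the momentum of a sink equals its scheduled speed up to $O(D^{-2})$. Its contribution is thus the distance travelled, up to $o(D)$. We obtain
$$\int_0^{\tau+MD}\|m^{*r}\|_{-2}\,dt\leq\sum_{j=0}^nL\lambda^{-j}+CMD\leq4R+CMD,\qquad\int_0^{t'}\|m^{*b}\|_{-2}\,dt\leq3D'+CMD .$$
For $n$ large we have $CMD\leq R$, so the integrals are at most $D'$ and $4D'$. None of the conditions imposed on $n$ involves $D$. We fix $n$, and then $D_0$. \qed

\subsection{Proof of Theorem \ref{main}}\label{end}

We start from the gun \eqref{bump} and iterate Proposition \ref{step}, undoing the scalings. This gives solutions $m^k$ and numbers $1\leq v_k\leq2^{nk}$ such that $v_k^{-1}m^k(t/v_k)$ is a gun of size $D_k$ and firing time $\tau_k$. Each $m^k(0)$ is a sum of rigid copies of the single test function \eqref{bump}, with disjoint supports. These data are therefore bounded in $C_b^\infty$, uniformly in $k$.

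By \eqref{times}, $D_k\geq2^kD_0$ and $D_k/v_k\leq4^{-k}D_0$, so that $v_k\to\infty$. The times $T_k=\tau_k/v_k$ increase strictly, and the times $T_k+MD_k/v_k$ do not increase. Both sequences have the same limit $T\in(0,\infty)$. On $[T_k,T]$, the bullet of $m^k$ flies freely at speed $v_k(1+o(1))$. Between $T_k$ and $T_{k+1}$ it covers a distance at least $D_k/2$. Moreover,
$$\|m^{k+1}(t)\|_{-2}\leq\|m^k(t)\|_{-2}+v_ke^{-D_k},\qquad t\leq T_k .$$
The last terms are summable, and each $m^k$ is smooth on $[0,T]$. Consequently
\begin{equation}\label{unif}
\sup_k\ \sup_{t\leq T'}\|m^k(t)\|_{-2}<\infty\qquad\text{for every }T'<T .
\end{equation}

We now translate the $m^k$ one after the other, without changing their names. Let $\tilde m^k$ be the solution with datum $\sum_{j\leq k}m^j(0)$. By Lemmas \ref{far} and \ref{stab}, we can place $m^k$ so far away that the following holds on $[0,T]$.

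$\bullet$ The two pieces of $\tilde m^k$ which correspond to $\tilde m^{k-1}$ and $m^k$ are within $\delta\leq2^{-k-1}$ of these solutions.

$\bullet$ The support of $m^k$ is at distance at least $3$ from those of the $m^j$, $j<k$.

$\bullet$ $|K*m^k|\leq2^{-k}$ on $B_k$ and on the $1$-neighborhood of these supports, and $\sum_{j<k}|K*m^j|\leq1$ on the $1$-neighborhood of $\supp m^k$.

\noindent In particular $\|\tilde m^k-\sum_{j\leq k}m^j\|_{-2}\leq1$.

By \eqref{unif} and \eqref{conv}, the velocities $K*\tilde m^k$ are bounded in $C^5$ on $[0,T']$. If the velocities are bounded in $C^{j+1}$, the momentum equation bounds $\tilde m^k$ in $C^j$, and then \eqref{K} bounds the velocities in $C^{j+7}$. Hence $\tilde m^k$ and $\partial_t\tilde m^k$ are bounded in $C_b^\infty$ on $[0,T']$. A subsequence converges locally uniformly, with all its spatial derivatives, to a solution $m\in C^1([0,T),C_b^\infty)$. Its velocity satisfies
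$$\Big\|u(t)-\sum_kK*m^k(t)\Big\|_\infty\leq C,\qquad t<T .$$
Evaluating at the position of the $k$-th bullet, we get $\|u(t)\|_\infty\geq v_k/2-C$ for $T_k\leq t<T$. This proves the blow-up, and the same estimate shows that $u$ stays bounded on compact sets. The trajectories issued from $\supp m^k(0)$ stay within distance $1$ of those of $m^k$. Since $D_k\to\infty$, the statement on the flow follows.

If $d>3$, we extend $u$ independently of $x_4,\dots,x_d$, with zero additional components. This is a solution of $(EPDiff)_s$ in $\RR^d$ with the same properties.

It remains to prove uniqueness. In any dimension, the kernel of $(1-\Delta)^{-s}$ and its gradient are integrable. Two solutions in $C^1([0,T'],C_b^\infty)$ thus satisfy $\|u-\bar u\|_{C^1}\leq C\|m-\bar m\|_\infty$. We subtract the momentum equations and integrate along the flow of $u$. For equal data, this gives
$$\|(m-\bar m)(t)\|_\infty\leq C\int_0^t\big(\|\nabla u\|_\infty+\|\bar m\|_{C^1}\big)\|m-\bar m\|_\infty\,dt',$$
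and therefore $m=\bar m$. \qed

\end{document}
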